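\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\newcommand{\K}{\mathbb K}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\D}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\bt}{\mathbf t}
\newcommand{\p}{\partial}
\newcommand{\tf}{\widetilde f}
\newcommand{\oa}{\mathsf a}
\newcommand{\ob}{\mathsf b}
\newcommand{\oc}{\mathsf c}

\begin{document}

\title[Integrable systems of hydrodynamic type]{Integrable systems of hydrodynamic type: osculation, classification and confluence}
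\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the integrability conditions for analytic systems $u_t=V(u)u_x$ with cyclic ($\gl$-regular) $V$, for any number $n$ of components and any Jordan type, including the points where the type changes. Every system of conservation laws, integrable or not, has first-order contact with exactly one integrable system along any non-characteristic surface of its state space, for instance along the image of a non-degenerate solution. Hence integrable fluxes are parametrised by $n(n-1)$ free functions of two variables, and Hamiltonian ones by $n(n-1)/2$. All of them come from a single matrix hierarchy. We deduce that an integrable system is determined by its linearisation along one solution, and that every integrable cyclic system is a limit of Tsarev's diagonal semi-Hamiltonian systems. If its spectrum is real, these can be chosen strictly hyperbolic on a fixed neighbourhood. We also prove the osculation theorem for smooth strictly hyperbolic systems, and a reconstruction theorem for non-cyclic hierarchies.
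\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and historical background}
Consider a system of hydrodynamic type
\begin{equation}\label{sys}
u_t=V(u)u_x,\qquad u=(u^1,\dots,u^n).
\end{equation}
There are two basic questions about its integrability: how to recognise it, and how to find all the systems that have it.

Both have classical answers when the eigenvalues of $V$ are distinct. Riemann invariants exist if and only if the Haantjes tensor $H_V$ vanishes \cite{Ha}. Tsarev \cite{Ts} singled out the \emph{semi-Hamiltonian} diagonal systems and solved them by the generalised hodograph method. S\'evennec \cite{Se} identified them with the diagonal systems that can be written as conservation laws,
\begin{equation}\label{cons}
u_t=f(u)_x .
\end{equation}
In Riemann invariants, Tsarev's condition becomes the Darboux system of conjugate nets, whose general solution depends on $n(n-1)$ functions of two variables. Diagonal systems that are Hamiltonian in the sense of Dubrovin and Novikov \cite{DN} correspond to orthogonal nets, which depend on $n(n-1)/2$ such functions \cite{Da,Ts}. This description breaks down when two eigenvalues meet.

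\subsection{Beyond the diagonal case}
The first question has recently been answered when $V$ is \emph{cyclic}, that is, has one Jordan block for each eigenvalue. Lorenzoni, Perletti and van Gemst \cite{LPVG1,LPVG2} extended Tsarev's theory to systems $u_t=X\circ u_x$ on regular F-manifolds. Arsie and Lorenzoni \cite{AL1} passed to cyclic F-manifolds. They showed that an analytic cyclic F-system is integrable exactly when it is locally conservative, and that the hodograph method then solves its non-characteristic Cauchy problems. In \cite{AL2} they proved the conjecture of Bolsinov, Konyaev and Matveev \cite{BKM1} that an integrable cyclic system has $H_V=0$. By \cite{BKM2}, such a system is therefore an F-system wherever its Jordan type is locally constant.

Much less is known about the second question. Xue and Ferapontov \cite{XF} parametrised generic commuting systems with a single Jordan block by solutions of the modified KP hierarchy. Particular families arise from the confluence of hypergeometric functions \cite{KK} and from the kinetic equation of a soliton gas \cite{FP}. We know of no description of all integrable systems with several blocks, or with varying Jordan type. Nor does it seem to have been known whether all integrable systems with Jordan blocks are degenerations of Tsarev's systems, as those of \cite{KK} are.

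\subsection{Solving the integrability conditions. Main results}
For a system \eqref{cons}, the condition $H_V=0$ is a nonlinear second-order system for the flux $f$. At a point with simple spectrum it has $n(n-1)(n-2)/2$ independent equations, so it is overdetermined for $n\geq4$. We show that the $1$-jet of $f$ along a surface is a free Cauchy datum for it. In the analytic category the results are as follows.
\begin{itemize}
\item \emph{Osculation} (Theorem \ref{thm:main}). For \emph{any} flux $f$ and any non-characteristic two-dimensional surface $\Sigma$ in the state space, there is exactly one integrable flux $\tf$ that agrees with $f$ to first order along $\Sigma$. It inherits the conservation laws of $f$, and it is Hamiltonian if $f$ is (Theorem \ref{thm:ham}).
\item \emph{Classification} (Corollary \ref{cor:class}). All integrable cyclic systems are obtained from $n(n-1)$ functions of two variables, subject only to an open condition at one point. Whatever the Jordan type, the construction uses the same hierarchy for an $n\times n$ matrix $A$:
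\[
\p_{t_k}A=\p_y(A^k)-A\,\p_x(A^{k-1})\,A .
\]
\item \emph{Linearisation} (Theorem \ref{thm:lin}). An integrable cyclic system is determined, up to a point transformation, by its linearisation along one non-degenerate solution. Every such linearisation of a non-integrable system is also the linearisation of an integrable one.
\item \emph{Confluence} (Theorem \ref{thm:confl}). A cyclic system of conservation laws is integrable if and only if it is locally a limit of semi-Hamiltonian ones. If its spectrum is real, these can be taken strictly hyperbolic on a fixed neighbourhood.
\end{itemize}
The osculation theorem also holds for $C^\infty$ strictly hyperbolic systems (Theorem \ref{thm:smooth}). Without cyclicity, an integrable hierarchy is still reconstructed from a submanifold, although the data then satisfy compatibility equations (Theorem \ref{thm:noncyc}).

We add one time variable after another, choosing each new coefficient to be a polynomial in the old ones. This idea is taken from the unfolding theorem of Hertling and Manin for meromorphic connections \cite{HM}, which extends work of Malgrange. Here the object being unfolded is a linear system of partial differential equations. The linear algebra of cyclic vectors is used much as in \cite{AL1,AL2}.

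\medskip
\noindent\textbf{Remarks on notation.} Throughout, $n\geq2$ and $\K=\mathbb R$ or $\mathbb C$. Outside Section \ref{sec:smooth} all objects are $\K$-analytic, and we shrink neighbourhoods without comment. We write $f'$ for the Jacobian matrix of $f$, and $f''$ for its second derivative, viewed as a symmetric bilinear map. For a scalar function $h$, $h''$ is the Hessian matrix. We put $\bt=(t_0,t_1,\dots)$ and $\p_a=\p/\p t_a$. ``CK'' stands for the Cauchy--Kowalevski theorem, including uniqueness and analytic dependence on parameters.

\section{Integrable hierarchies}

This section fixes the definitions and gives short proofs of the facts we need. For cyclic systems, Propositions \ref{prop:cons} and \ref{prop:hodo} and Lemma \ref{lem:H} are versions of results of \cite{AL1,AL2}. We prove them directly, since we do not assume an F-manifold structure.

\subsection{Commuting flows and conservative coordinates}
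Let $\cR\subset\gl_n$ be a commutative subalgebra containing $I$. A vector $v$ is \emph{cyclic} for $\cR$ if $\cR v=\K^n$. In this case
\begin{equation}\label{ev}
\cR\longrightarrow\K^n,\quad C\longmapsto Cv,\qquad\text{is bijective},
\end{equation}
because $Cv=0$ implies $C\cR v=0$. A matrix $B$ is \emph{cyclic} if $\K[B]$ has a cyclic vector. If $A\in\K[B]$ is cyclic, then $\K[A]=\K[B]$, and $A$ and $B$ have Jordan blocks of the same sizes. We call a flux $f$ cyclic if $f'$ is cyclic at every point.

For an operator field $K$ put $dK(U,W)=(\p_UK)W-(\p_WK)U$. Comparing mixed derivatives shows that the flows $u_t=Ku_x$ and $u_\tau=Lu_x$ commute if and only if
\begin{equation}\label{comm}
KL=LK,\qquad dK(U,LU)=dL(U,KU)\quad\text{for all }U
\end{equation}
(see \cite[Lemma 3.3 and Proposition 3.4]{LPVG1}). In particular, commuting Jacobian matrices define commuting flows.

\begin{definition}\label{def:int}
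An \emph{integrable hierarchy} is a family of operator fields $K_0=I$, $K_1,\dots,K_{n-1}$ with pairwise commuting flows, such that at each point $K_0v,\dots,K_{n-1}v$ is a basis for some $v$. A system \eqref{sys} with cyclic $V$ is \emph{integrable} if locally $V=K_1$ for some integrable hierarchy.
\end{definition}

For cyclic systems this is the notion used in \cite{BKM1,AL2}. It includes the analytic integrable cyclic F-systems of \cite{AL1}, by Corollary 4.3 of that paper.

\begin{lemma}\label{lem:lin}
Let $L_a=\p_a-M_a\p_0-N_a$, $a=1,\dots,m$, be pairwise commuting matrix differential operators near $0\in\K^{m+1}$, and let $0\leq d\leq m$. A vector function $\chi(t_0,\dots,t_d)$ annihilated by $L_1,\dots,L_d$ on $\{t_{d+1}=\dots=t_m=0\}$ has a unique extension annihilated by all the $L_a$.
\end{lemma}

\begin{proof}
For $k=d+1,\dots,m$ in turn, extend $\chi$ in the variable $t_k$ by solving $L_k\chi=0$ with CK. For $a<k$, the function $L_a\chi$ is annihilated by $L_k$ and vanishes at $t_k=0$. Hence it vanishes.
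\end{proof}

\begin{proposition}\label{prop:cons}
For every integrable hierarchy there are local coordinates in which all the $K_a$ are Jacobian matrices.
\end{proposition}

\begin{proof}
Every initial curve extends to a joint solution of $\p_au=K_a(u)\p_0u$. Indeed, solve the equations one after another by CK. Since the flows commute, the residuals of the earlier equations solve the linearisation of the new one with zero data. Choose an initial curve with tangent $v$ as in Definition \ref{def:int}. Then $\bt\mapsto u(\bt)$ is a local diffeomorphism. Write $u_a=\p_au$.

Let $L_aw=\p_aw-K_a\p_0w-(\p_wK_a)u_0$ be the linearised operators. Varying the initial curve produces common solutions of $L_aw=0$ with arbitrary initial data. The commutator $[L_a,L_b]$ is a first-order operator in $\p_0$ alone and annihilates all these solutions, so it is zero. Thus the formal adjoints commute too. By Lemma \ref{lem:lin} there is a row vector $\gamma(\bt)$, with any prescribed value at the origin, such that
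\begin{equation}\label{green}
\p_a(\gamma w)-\p_0(\gamma K_aw)=\gamma L_aw\qquad\text{for all $a$ and all }w(\bt).
\end{equation}
For $w=u_b$ this gives $\p_a(\gamma u_b)=\p_0(\gamma K_aK_bu_0)$, which is symmetric in $a,b$. Hence $\gamma=dh$ for a function $h(u)$. Consider the $2$-forms $\Omega_a=d(K_a^*dh)$, that is,
\[
\Omega_a(U,W)=h''(U,K_aW)-h''(W,K_aU)+dh\bigl(dK_a(U,W)\bigr).
\]
With $\gamma=dh$, equation \eqref{green} says that $\Omega_a(u_0,\cdot)=0$. By \eqref{comm}, $\Omega_a(U,K_bU)=\Omega_b(U,K_aU)$. Polarising this identity at the pair $u_0,u_c$ gives $\Omega_a(u_c,u_b)=\Omega_b(u_c,u_a)$. An array that is symmetric in $a,b$ and skew in $b,c$ is zero. So all the $K_a^*dh$ are closed. Take as coordinates $n$ such functions $h$ with independent differentials.
\end{proof}

\subsection{Complete algebras}

\begin{definition}
A \emph{complete algebra} on an open subset of $\K^n$ is a bundle $\cR$ of commutative subalgebras of $\gl_n$, each containing $I$ and having a cyclic vector, which is locally spanned by Jacobian matrices. A map $\psi$ with $\psi'\in\cR$ is a \emph{flux of $\cR$}.
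\end{definition}

By \eqref{ev}, the span of an integrable hierarchy is an algebra. It is a complete algebra in the coordinates of Proposition \ref{prop:cons}. Conversely, a basis of Jacobians of a complete algebra, beginning with $I$, is an integrable hierarchy. In particular every cyclic flux of a complete algebra is integrable.

Complete algebras can be described by operators $\D_a=\p_a-A_a(\bt)\p_0$. Their commutators are
\begin{equation}\label{DD}
[\D_a,\D_b]=[A_a,A_b]\,\p_0^2+F_{ab}\,\p_0,\qquad
F_{ab}=\p_bA_a-\p_aA_b+A_a\p_0A_b-A_b\p_0A_a .
\end{equation}

\begin{lemma}\label{lem:dict}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\cR$ be a complete algebra and let $u(t_0,\dots,t_m)$ be a map with $\p_0u$ cyclic for $\cR(u)$. Define $A_a\in\cR(u)$ by $\p_au=A_a\p_0u$. Then the $\D_a$ commute, and they annihilate $\psi\circ u$ for every flux $\psi$ of $\cR$.
\item[(ii)] Let $\D_1,\dots,\D_{n-1}$ commute, put $A_0=I$, and let $u$ be a common solution of $\D_au=0$ such that the vectors $A_a\p_0u$ form a basis. Then $u$ is a local diffeomorphism, and $\cR(u(\bt))=\operatorname{span}\{A_a(\bt)\}$ is a complete algebra. Its fluxes are the maps $\chi\circ u^{-1}$, where $\chi$ is a common solution.
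\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\p_a(\psi\circ u)=\psi'A_a\p_0u=A_a\p_0(\psi\circ u)$. Since $[A_a,A_b]=0$, formula \eqref{DD} shows that $F_{ab}$ annihilates all the vectors $\psi'\p_0u$. These span $\K^n$.

(ii) The vectors $\p_au=A_a\p_0u$ are independent, so $u$ is a local diffeomorphism. The $A_a$ commute by \eqref{DD}, and their span is an algebra by \eqref{ev}. For a solution $\chi$, let $C\in\cR$ satisfy $C\p_0u=\p_0\chi$. Then $\p_a\chi=A_aC\p_0u=C\p_au$, so $(\chi\circ u^{-1})'=C$. Lemma \ref{lem:lin} provides $n$ solutions with independent $\p_0\chi$, so these Jacobians span $\cR$. By (i), every flux arises in this way.
\end{proof}

By Lemmas \ref{lem:lin} and \ref{lem:dict}, a flux of $\cR$ can be prescribed arbitrarily on a curve with cyclic tangent: choose a local diffeomorphism $u(\bt)$ whose $t_0$-axis is the curve. This gives the hodograph method for all the systems constructed below.

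\begin{proposition}\label{prop:hodo}
Let $f$ be a flux of a complete algebra $\cR$, and let $\varphi(x)$ be a curve with $v=\varphi_x(0)$ cyclic. Let $\psi$ be a flux of $\cR$ with $\psi(\varphi)_x=x\varphi_x$. Then the solution of \eqref{cons} with $u(x,0)=\varphi(x)$ is determined near the origin by
\[
\psi'(u)=xI+tf'(u).
\]
\end{proposition}

\begin{proof}
Let $q_x=u$ and $q_t=f(u)$. Both $\psi(u)$ and $xu+tf(u)-q$ solve the linear system $\chi_t=f'(u)\chi_x$, and they differ by a constant at $t=0$. By CK their $x$-derivatives agree, so $(\psi'-xI-tf')u_x=0$. The formula follows from \eqref{ev}. Differentiating it in $x$ at the origin gives $\psi''(v,\cdot)=I$. So the implicit function theorem applies to $(\psi'(u)-tf'(u))v=xv$.
\end{proof}

\subsection{The Haantjes tensor of a flux}
A matrix $B$ defines three commuting operators on bilinear maps $Q:\K^n\times\K^n\to\K^n$:
\[
(\oa Q)(U,W)=Q(BU,W),\quad(\ob Q)(U,W)=Q(U,BW),\quad(\oc Q)(U,W)=BQ(U,W).
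\]
Put $\Delta_B=(\oa-\ob)(\oa-\oc)(\ob-\oc)$. The Nijenhuis tensor of an operator field $B$ is
\[
N_B(U,W)=[BU,BW]-B[BU,W]-B[U,BW]+B^2[U,W],
\]
and its Haantjes tensor is $H_B=(\oa-\oc)(\ob-\oc)N_B$. For $B=f'$, evaluation on constant vector fields gives $N_B=(\oa-\ob)f''$. Therefore
\begin{equation}\label{Haan}
H_{f'}=\Delta_{f'}f''.
\end{equation}

\begin{lemma}\label{lem:H}
If $f$ is a flux of a complete algebra, then $H_{f'}=0$. Consequently $H_V=0$ for every integrable cyclic system.
\end{lemma}

\begin{proof}
Fix a point, and choose a flux $\psi$ with $\psi'=(f')^2$ at that point. Differentiating $f'\psi'=\psi'f'$ there gives $(\ob^2-\oc^2)f''=(\ob-\oc)\psi''$. Since $f''$ and $\psi''$ are symmetric, also $(\oa^2-\oc^2)f''=(\oa-\oc)\psi''$. Eliminating $\psi''$ gives $\Delta_{f'}f''=0$. The last assertion follows from Proposition \ref{prop:cons}, since $H_V$ is a tensor.
\end{proof}

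\section{A universal hierarchy}\label{sec:hier}

\subsection{Compatibility}
Write $x=t_0$ and $y=t_1$. For an $n\times n$ matrix $A(t_0,\dots,t_{n-1})$ consider the equations
\begin{equation}\label{hier}
\p_kA=\p_y(A^k)-A\,\p_x(A^{k-1})\,A,\qquad k=2,\dots,n-1,
\end{equation}
and the operators
\begin{equation}\label{Dk}
\D_k=\p_k-A^k\p_x,\qquad k=1,\dots,n-1.
\end{equation}
Under the constraint $A_y=AA_x$, equations \eqref{hier} reduce to the matrix Hopf equations $\p_kA=A^kA_x$, for which see \cite{SZ}. We call $\{t_2=\dots=t_{n-1}=0\}$ the \emph{initial plane}.

\begin{theorem}\label{thm:hier}
The operators \eqref{Dk} commute if and only if $A$ solves \eqref{hier}. Every matrix function on the initial plane extends to a unique germ of a solution of \eqref{hier}. The extension depends analytically on parameters.
\end{theorem}

\begin{proof}
\emph{Part 1: the commutators.}
Put $S_k(M)=\sum_{i+j=k-1}A^iMA^j$, so that $\p(A^k)=S_k(\p A)$ for every partial derivative $\p$. The operators $S_k$ commute with each other and with multiplication by $A$ on either side. Set
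\[
\Phi_k=\p_kA-A^k\p_xA,\qquad E_k=\Phi_k-S_k\Phi_1 .
\]
Since $AS_k(M)=A^kM+AS_{k-1}(M)A$, the $k$-th equation of \eqref{hier} is $E_k=0$. Also $E_1=0$ identically. For $A_k=A^k$, formula \eqref{DD} gives $F_{kl}=S_k\Phi_l-S_l\Phi_k$. The terms $S_kS_l\Phi_1$ cancel, and we obtain
\begin{equation}\label{DkDl}
[\D_k,\D_l]=(S_kE_l-S_lE_k)\,\p_x,\qquad\text{in particular}\quad[\D_1,\D_l]=E_l\,\p_x .
\end{equation}
This proves the first assertion.

\smallskip
\emph{Part 2: adding one time.}
Suppose that $A(t_0,\dots,t_{m-1})$ satisfies $E_k=0$ for $k<m$. By CK it has a unique extension in the variable $t_m$ with $E_m=0$. Then $[\D_m,\D_1]=0$. For $k<m$, the Jacobi identity and \eqref{DkDl} give
\[
[\D_m,E_k\p_x]=[\D_m,[\D_1,\D_k]]=[\D_1,[\D_m,\D_k]]=[\D_1,(S_mE_k)\p_x].
\]
Comparing the coefficients of $\p_x$, we find
\begin{equation}\label{Eeq}
\p_mE_k-A^m\p_xE_k+E_k\,\p_x(A^m)=\p_y(S_mE_k)-A\,\p_x(S_mE_k)+(S_mE_k)\,\p_xA .
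\end{equation}
This is a linear homogeneous first-order system for $E_k$, solved for $\p_mE_k$. Since $E_k=0$ at $t_m=0$, CK gives $E_k=0$. Induction on $m$ completes the proof.
\end{proof}

\begin{remark}\label{rem:transp}
If $A$ solves \eqref{hier}, then so does $\eta^{-1}A^T\eta$ for every constant invertible matrix $\eta$. Hence, for symmetric $\eta$, a solution that is $\eta$-self-adjoint on the initial plane is $\eta$-self-adjoint everywhere.
\end{remark}

\subsection{From the hierarchy to integrable systems}

\begin{definition}
A \emph{Cauchy triple} consists of a matrix $A(x,y)$ and two vector solutions $u,g$ of $\chi_y=A\chi_x$ with the following properties at the origin. The vector $u_x$ is cyclic for $\K[A]$, and the matrix $B\in\K[A]$ defined by $Bu_x=g_x$ is cyclic.
\end{definition}

\begin{proposition}\label{prop:triple}
Given a Cauchy triple, extend $A$ to a solution of \eqref{hier}, and extend $u,g$ to common solutions of $\D_k\chi=0$. Then $u$ is a local diffeomorphism, and $\tf=g\circ u^{-1}$ is a cyclic integrable flux. The algebra $\K[\tf']=\K[A]$ is complete, and $\tf'(u)=B$ on the initial plane.
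\end{proposition}

\begin{proof}
The extensions exist by Theorem \ref{thm:hier} and Lemma \ref{lem:lin}. By Lemma \ref{lem:dict}(ii), $\K[A]$ is a complete algebra and $\tf$ is one of its fluxes. The matrix $\tf'\in\K[A]$ maps $u_x$ to $g_x$. So it equals $B$ on the initial plane, and it is cyclic near $u(0)$.
\end{proof}

\subsection{The spectrum}
The eigenvalues of a solution of \eqref{hier} can be found explicitly. Let $P(\lambda;\bt)=\det(\lambda-A(\bt))$, and let $P_0(\lambda;x,y)$ be its restriction to the initial plane. Put
\[
X(\lambda)=x-\sum_{k\geq2}(k-1)t_k\lambda^k,\qquad Y(\lambda)=y+\sum_{k\geq2}k\,t_k\lambda^{k-1}.
\]
Real analytic functions are extended holomorphically where necessary.

\begin{proposition}\label{prop:spec}
For $\lambda$ in any bounded disc and $\bt$ sufficiently small,
\begin{equation}\label{spec}
P(\lambda;\bt)=e^{\theta(\lambda,\bt)}\,P_0\bigl(\lambda;X(\lambda),Y(\lambda)\bigr)
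\end{equation}
with $\theta$ holomorphic. For an analytic family of solutions, the bound on $\bt$ is locally uniform in the parameter.
\end{proposition}

\begin{proof}
Let $G=(\lambda-A)^{-1}$ and $Z_k=\p_k-k\lambda^{k-1}\p_y+(k-1)\lambda^k\p_x$. We have $\p P=-P\tr(G\,\p A)$, and $G$ commutes with $A$. So \eqref{hier} gives $Z_kP=\rho_kP$, where
\[
\rho_k=-\tr\Bigl(k\,G(A^{k-1}-\lambda^{k-1})A_y-(k-1)\,G(A^k-\lambda^k)A_x\Bigr)
\]
is a polynomial in $\lambda$. For fixed $\lambda$, the segment from $(X(\lambda),Y(\lambda),0,\dots,0)$ to $\bt$ has direction $\sum_{k\geq2}t_kZ_k$. Integrating along it gives \eqref{spec}.
\end{proof}

\begin{corollary}\label{cor:type}
If the eigenvalues of $A$ have constant multiplicities on the initial plane, then they have the same multiplicities near the origin of $\K^n$.
\end{corollary}

\begin{proof}
Write $P_0=\prod_\alpha(\lambda-\mu_\alpha(x,y))^{m_\alpha}$ with distinct $\mu_\alpha(0)$. Each $\mu_\alpha$ is analytic, being a simple root of $\p_\lambda^{m_\alpha-1}P_0$. For small $\bt$, the function $\lambda-\mu_\alpha(X(\lambda),Y(\lambda))$ has a simple zero near $\mu_\alpha(0)$. Now apply \eqref{spec}.
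\end{proof}

\section{The osculating integrable system}

\subsection{Non-characteristic surfaces}

\begin{definition}
A two-dimensional subspace $\Pi\subset\K^n$ is \emph{non-characteristic} for a matrix $B$ if it has a basis $v,Av$, where $A\in\K[B]$ and $v$ is cyclic for $\K[A]$. An embedded surface $\Sigma$ is \emph{non-characteristic} for a flux $f$ if $T_p\Sigma$ is non-characteristic for $f'(p)$ at every $p\in\Sigma$.
\end{definition}

The condition forces $B$ to be cyclic, and by \eqref{ev} it is open in $(B,\Pi)$. Every cyclic $B$ has such planes: take $A=B$. If $B$ has simple spectrum and left eigenvectors $l^i$, the condition says that $l^i\wedge l^j\neq0$ on $\Pi$ for all $i\neq j$.

We call a solution of \eqref{sys} \emph{non-degenerate} if $u_x$ is cyclic for $\K[V]$. The image of a non-degenerate solution of \eqref{cons} is locally a non-characteristic surface, since its tangent plane is spanned by $u_x$ and $f'u_x$.

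\begin{lemma}\label{lem:symbol}
Let $\Pi$ be non-characteristic for $B$. If $Q$ is a symmetric bilinear map with $\Delta_BQ=0$ and $Q(\Pi,\cdot)=0$, then $Q=0$.
\end{lemma}

\begin{proof}
Let $v,Av$ be a basis as in the definition. Since $A$ is a polynomial in $B$, each factor of $\Delta_A$ is divisible by the corresponding factor of $\Delta_B$. Hence $\Delta_AQ=0$. Put
\[
N(U,W)=Q(AU,W)-Q(U,AW),\qquad T(U,W)=N(AU,W)-AN(U,W).
\]
Then $\Delta_AQ=0$ reads $T(U,AW)=AT(U,W)$. From $Q(\Pi,\cdot)=0$ we get $N(v,\cdot)=N(\cdot,v)=0$, and so $T(\cdot,v)=0$. We now use the cyclicity of $v$ three times. First, $T(U,A^jv)=A^jT(U,v)=0$, so $T=0$. Next, $N(A^jv,W)=A^jN(v,W)=0$, so $N=0$. Finally, $Q(A^jv,W)=Q(v,A^jW)=0$, so $Q=0$.
\end{proof}

\subsection{The osculation theorem}

\begin{theorem}\label{thm:main}
Let $f$ be any analytic flux and let $\Sigma$ be a non-characteristic analytic surface. There is a unique germ along $\Sigma$ of an integrable flux $\tf$ such that
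\begin{equation}\label{contact}
\tf=f\quad\text{and}\quad\tf'=f'\qquad\text{on }\Sigma .
\end{equation}
It is also the only germ that satisfies \eqref{contact} and $H_{\tf'}=0$. The algebra $\K[\tf']$ is complete.
\end{theorem}

We call $\tf$ the \emph{osculating flux} of $f$ along $\Sigma$.

\begin{proof}
\emph{Part 1: local existence.}
Fix $p\in\Sigma$. Parametrise $\Sigma$ by $u(x,y)$ so that $u(0)=p$ and $u_x(0),u_y(0)$ is a basis as in the definition of a non-characteristic plane. Put $B=f'(u)$ and $g=f(u)$. By \eqref{ev} there is a unique analytic $A\in\K[B]$ with $u_y=Au_x$. Near the origin, $u_x$ is cyclic for $\K[A]$ and $\K[A]=\K[B]$. Moreover,
\[
g_x=Bu_x,\qquad g_y=BAu_x=Ag_x .
\]
So $(A,u,g)$ is a Cauchy triple, with no differential condition imposed on $f$. Proposition \ref{prop:triple} gives an integrable flux $\tf$ near $p$ that satisfies \eqref{contact}, with $\K[\tf']$ complete.

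\smallskip
\emph{Part 2: local uniqueness.}
Integrable fluxes have vanishing Haantjes tensor by Lemma \ref{lem:H}. So it suffices to consider two fluxes $f_1,f_2$ that satisfy \eqref{contact} and have vanishing Haantjes tensor. By \eqref{Haan}, their difference $\delta=f_1-f_2$ satisfies
\begin{equation}\label{diff}
\Delta_{f_1'}\delta''+\bigl(\Delta_{f_1'}-\Delta_{f_2'}\bigr)f_2''=0 .
\end{equation}
Suppose that all derivatives of $\delta$ of order less than $m$ vanish on $\Sigma$. This is true for $m=2$. Differentiate \eqref{diff} along constant vectors $w_1,\dots,w_{m-2}$ and restrict to $\Sigma$. The entries of the second term lie in the ideal generated by the entries of $\delta'$, so this term contributes nothing. What remains is
\[
\Delta_{f'}Q=0,\qquad Q=\delta^{(m)}(w_1,\dots,w_{m-2},\cdot,\cdot).
\]
Since $\delta^{(m-1)}$ vanishes on $\Sigma$, we also have $Q(T\Sigma,\cdot)=0$. Lemma \ref{lem:symbol} gives $Q=0$, so $\delta^{(m)}=0$ on $\Sigma$. By induction and analyticity, $\delta=0$ near $p$.

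\smallskip
\emph{Part 3: gluing.}
By Part 2, the local solutions of Part 1 have the same germ at every common point of $\Sigma$. They therefore define a germ along all of $\Sigma$.
\end{proof}

\begin{remark}
The order of contact cannot be raised at a point where $H_{f'}\neq0$, by \eqref{Haan}. Uniqueness fails on characteristic surfaces. For distinct constants $\lambda_i$, the decoupled fluxes $(\lambda_1u^1,\lambda_2u^2,\lambda_3u^3+\kappa(u^3)^2)$ are integrable for every $\kappa$, and they have the same $1$-jet along $\{u^3=0\}$.
\end{remark}

Let $\Pi_0=\{u^3=\dots=u^n=0\}$. Call a collection of germs $g,g_3,\dots,g_n:(\K^2,0)\to\K^n$ \emph{admissible} if $\Pi_0$ is non-characteristic for the matrix with columns $g_{u^1},g_{u^2},g_3,\dots,g_n$ at the origin.

\begin{corollary}[Classification]\label{cor:class}
\leavevmode
\begin{enumerate}
\item[(i)] A cyclic flux $f$ is integrable if and only if $H_{f'}=0$.
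\item[(ii)] For every admissible collection there is exactly one germ of an integrable flux of the form
\[
f=g(u^1,u^2)+\sum_{i=3}^nu^ig_i(u^1,u^2)+O\bigl(|u^3|^2+\dots+|u^n|^2\bigr).
\]
\item[(iii)] Near any point, every integrable cyclic system \eqref{sys} is point-equivalent to one of these.
\item[(iv)] The matrix $f'$ has constant Jordan type near $0$ if and only if the matrix with columns $g_{u^1},g_{u^2},g_3,\dots,g_n$ has constant Jordan type near $0$ in $\Pi_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $H_{f'}=0$, then $f$ is its own osculating flux along any non-characteristic surface. Together with Lemma \ref{lem:H}, this proves (i). For (ii), apply Theorem \ref{thm:main} to $g+\sum u^ig_i$. For (iii), use Proposition \ref{prop:cons} and an affine change of coordinates taking a non-characteristic plane to $\Pi_0$. Statement (iv) follows from Corollary \ref{cor:type}, since $\K[f']=\K[A]$.
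\end{proof}

\subsection{Conservation laws and Hamiltonian structure}
A function $h$ is a \emph{conserved density} of \eqref{cons} if $h''f'$ is symmetric. Let $\eta$ be a constant non-degenerate symmetric matrix. We call $f$ \emph{$\eta$-Hamiltonian} if locally $f=\eta^{-1}\nabla h$, or equivalently if $f'$ is $\eta$-self-adjoint. Every system that is Hamiltonian for a non-degenerate Dubrovin--Novikov bracket has this form in flat coordinates.

\begin{lemma}\label{lem:dens}
In the setting of Proposition \ref{prop:triple}, let $\gamma(x,y)$ solve $\gamma_y=A^T\gamma_x$. Then $\tf$ has a conserved density $\widetilde h$ with $\nabla\widetilde h(u)=\gamma$ on the initial plane. It satisfies $\widetilde h''A^ku_x=(A^T)^k\gamma_x$ for all $k$.
\end{lemma}

\begin{proof}
The matrix $A^T$ solves \eqref{hier}, so $\gamma$ extends to a solution of $\p_k\gamma=(A^T)^k\gamma_x$. The matrix $G=(\gamma\circ u^{-1})'$ satisfies $GA^ku_x=(A^T)^k\gamma_x$ for $k<n$, and hence for all $k$ by the Cayley--Hamilton theorem. Therefore $(A^iu_x)^TG(A^ju_x)$ depends only on $i+j$. It follows that $GC$ is symmetric for every $C\in\K[A]$. Taking $C=I$ shows that $\gamma\circ u^{-1}$ is a gradient $\nabla\widetilde h$. Taking $C=\tf'$ shows that $\widetilde h$ is a conserved density.
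\end{proof}

\begin{theorem}\label{thm:ham}
Let $\tf$ be the osculating flux of $f$ along $\Sigma$. Near each point of $\Sigma$ the following hold.
\begin{enumerate}
\item[(i)] For every conserved density $h$ of $f$, there is a conserved density of $\tf$ with the same $2$-jet along $\Sigma$.
\item[(ii)] If $f=\eta^{-1}\nabla h$, then $\tf=\eta^{-1}\nabla\widetilde h$, where $\widetilde h$ has the same $2$-jet as $h$ along $\Sigma$.
\end{enumerate}
In particular, germs of Hamiltonian densities of integrable systems for which $\Pi_0$ is non-characteristic are in bijection with their $2$-jets along $\Pi_0$. These jets consist of $n(n-1)/2$ functions of two variables, subject only to the admissibility condition at the origin.
\end{theorem}

\begin{proof}
(i) Use the triple from Part 1 of the proof of Theorem \ref{thm:main}. Since $h''f'$ is symmetric and $A\in\K[f']$, we have $h''A=A^Th''$ on $\Sigma$. Thus $\gamma=\nabla h(u)$ satisfies $\gamma_y=A^T\gamma_x$. The density $\widetilde h$ of Lemma \ref{lem:dens} has the same gradient as $h$ on $\Sigma$, and $\widetilde h''A^ku_x=(A^T)^kh''u_x=h''A^ku_x$ there. After adding a constant, the $2$-jets agree.

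(ii) On the initial plane, $A\in\K[f']$ is $\eta$-self-adjoint. By Remark \ref{rem:transp} it is so everywhere, and hence so is $\tf'\in\K[A]$. The statement about jets follows from \eqref{contact}.

The last assertion follows from (ii) and Theorem \ref{thm:main}. A $2$-jet along $\Pi_0$ consists of $1+(n-2)+\binom{n-1}{2}=n(n-1)/2$ functions.
\end{proof}

\begin{example}
Consider gas dynamics in Lagrangian coordinates,
\[
\tau_t=w_x,\qquad w_t=-p_x,\qquad E_t=-(pw)_x,
\]
with an analytic pressure law $p(\tau,S)$ and $c^2=-p_\tau>0$. The left eigenforms are $dS$ and $dp\pm c\,dw$. There is no full set of Riemann invariants unless $c$ is a function of $p$ alone. A solution is non-degenerate where $S_x\neq0$ and $p_x\neq\pm c\,w_x$. Along any such analytic solution, gas dynamics locally has first-order contact with exactly one semi-Hamiltonian system. If the entropy $-S$ has positive definite Hessian, this system also has a strictly convex entropy.
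\end{example}

\subsection{The linearisation is a complete invariant}
The next statement involves no preferred coordinates, and it applies to non-conservative systems. The \emph{linearisation} of \eqref{sys} along a solution $u$ is the operator
\[
Lw=w_t-Vw_x-Mw,\qquad Mw=(\p_wV)u_x .
\]
It annihilates $u_x$ and $u_t$. An \emph{isomorphism} between linearisations $L,\widetilde L$ along solutions $u,\widetilde u$ is an invertible matrix $\Gamma(x,t)$ with $\widetilde L\circ\Gamma=\Gamma\circ L$ and $\Gamma u_x=\widetilde u_x$.

\begin{theorem}\label{thm:lin}
\leavevmode
\begin{enumerate}
\item[(i)] The linearisation of any system \eqref{sys} along a non-degenerate solution is locally isomorphic to the linearisation of an integrable cyclic system along a non-degenerate solution.
\item[(ii)] Let $\Gamma$ be an isomorphism between the linearisations of two integrable cyclic systems along non-degenerate solutions $u,\widetilde u$. Then $\Gamma$ is locally the Jacobian along $u$ of a point transformation that takes the first system to the second and $u$ to $\widetilde u$.
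\end{enumerate}
\end{theorem}

\begin{proof}
(i) By CK, solve $\Gamma_t=(\Gamma V)_x-\Gamma M$ with $\Gamma=I$ at $t=0$. Put $A=\Gamma V\Gamma^{-1}$. Then $\Gamma L\Gamma^{-1}w=w_t-(Aw)_x$. This operator annihilates $w_1=\Gamma u_x$ and $w_2=\Gamma u_t=Aw_1$. So there are functions $\widetilde u,g$ with
\[
d\widetilde u=w_1\,dx+Aw_1\,dt,\qquad dg=w_2\,dx+Aw_2\,dt .
\]
With $y=t$, the collection $(A,\widetilde u,g)$ is a Cauchy triple with $B=A$. The flux $\tf$ of Proposition \ref{prop:triple} has $\tf'(\widetilde u)=A$. Hence $\widetilde u$ solves $\widetilde u_t=\tf(\widetilde u)_x$, and the linearisation along it is $w_t-(Aw)_x$.

(ii) By Proposition \ref{prop:cons} we may assume that both systems are in conservative form, with fluxes $f$ and $\tf$. Put $A=f'(u)$ and $\widetilde A=\tf'(\widetilde u)$. The relation $\widetilde L\Gamma=\Gamma L$ means that
\[
\widetilde A\Gamma=\Gamma A,\qquad\Gamma_t=\Gamma_xA .
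\]
By Theorem \ref{thm:main}, $f$ is the flux defined by the triple $(A,u,f(u))$. Apply Lemma \ref{lem:dens} to the columns of $\Gamma^T$. We obtain conserved densities $h=(h^1,\dots,h^n)$ of $f$ with $h'(u)=\Gamma$. Then $h(u)_x=\widetilde u_x$ and $h(u)_t=\Gamma Au_x=\widetilde u_t$, so we can arrange that $h(u)=\widetilde u$.

In the coordinates $h$ the first system is again conservative. Along $\widetilde u$ its flux has Jacobian $\Gamma A\Gamma^{-1}=\widetilde A$. After adding a constant, this flux has the same $1$-jet as $\tf$ along the image of $\widetilde u$. The two fluxes coincide by Theorem \ref{thm:main}.
\end{proof}

\section{Integrable systems are limits of semi-Hamiltonian systems}

Where its spectrum is simple, an integrable flux has Riemann invariants, complex if necessary, and is semi-Hamiltonian \cite{Ha,Se}. Splitting multiple eigenvalues by perturbing a flux directly would require us to preserve the overdetermined system $H_{f'}=0$. The Cauchy data, on the other hand, can be perturbed freely.

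\begin{lemma}\label{lem:pert}
Let $\mathfrak g$ be either $\gl_n$ or the space of $\eta$-self-adjoint matrices. Let $A(x,y)\in\mathfrak g$ be cyclic, and let $P_0^\varepsilon(\lambda;x,y)$ be an analytic family of monic polynomials of degree $n$ over $\K$ with $P_0^0=\det(\lambda-A)$. Then near the origin there is an analytic family $A^\varepsilon(x,y)\in\mathfrak g$ with $A^0=A$ and $\det(\lambda-A^\varepsilon)=P_0^\varepsilon$.
\end{lemma}

\begin{proof}
The form $\tr(MN)$ is non-degenerate on $\mathfrak g$, because self-adjoint and skew-adjoint matrices are orthogonal to each other. The gradients of $\tr A,\dots,\tr A^n$ for this form are $I,2A,\dots,nA^{n-1}\in\mathfrak g$, and they are independent at a cyclic matrix. So the coefficients of the characteristic polynomial are part of a coordinate system on $\mathfrak g$ near $A(0)$. Vary these coordinates as prescribed, and keep the others equal to those of $A(x,y)$.
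\end{proof}

\begin{theorem}\label{thm:confl}
Let $f$ be a cyclic integrable flux near a point $p$. There are a neighbourhood $U$ of $p$ and integrable fluxes $f^\varepsilon$ on $U$, analytic jointly in $u$ and in small $\varepsilon$, such that $f^0=f$ and the following holds for $\varepsilon\neq0$.
\begin{enumerate}
\item[(a)] The spectrum of $(f^\varepsilon)'$ is simple at $p$, and hence on a dense open subset of $U$.
\end{enumerate}
Under further hypotheses the family can be chosen with stronger properties.
\begin{enumerate}
\item[(b)] If $f'$ has constant Jordan type near $p$, the spectrum of $(f^\varepsilon)'$ is simple on all of $U$.
\item[(c)] If $\K=\mathbb R$ and $f'$ has only real eigenvalues near $p$, the spectrum of $(f^\varepsilon)'$ is real and simple on all of $U$.
\end{enumerate}
In each case, if $f$ is $\eta$-Hamiltonian, all the $f^\varepsilon$ can be chosen $\eta$-Hamiltonian. Conversely, an analytic cyclic flux that is locally a $C^2$ limit of integrable fluxes is integrable.
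\end{theorem}

\begin{proof}
\emph{Part 1: deforming the triple.}
Let $v$ be cyclic for $\K[f'(p)]$. Solve $u_y=f(u)_x$ with $u(x,0)=p+xv$, and put $A=f'(u)$ and $g=f(u)$. By Theorem \ref{thm:main}, $f$ is the flux defined by the triple $(A,u,g)$.

Let $P_0^\varepsilon$ be a deformation of $P_0=\det(\lambda-A)$, to be chosen below, and take $A^\varepsilon$ from Lemma \ref{lem:pert}. Let $u^\varepsilon,g^\varepsilon$ solve $\chi_y=A^\varepsilon\chi_x$ and agree with $u,g$ at $y=0$. For small $\varepsilon$ these are Cauchy triples. Their extensions are analytic in $(\bt,\varepsilon)$, and $(\bt,\varepsilon)\mapsto(u^\varepsilon(\bt),\varepsilon)$ is a local diffeomorphism. So Proposition \ref{prop:triple} gives an analytic family of cyclic integrable fluxes $f^\varepsilon$ on a fixed connected neighbourhood of $p=u^\varepsilon(0)$, with $f^0=f$. In the Hamiltonian case we take $A^\varepsilon$ self-adjoint, and then $f^\varepsilon$ is $\eta$-Hamiltonian by Remark \ref{rem:transp}.

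We have $\K[(f^\varepsilon)']=\K[A^\varepsilon]$. It therefore suffices to prove (a)--(c) for $A^\varepsilon(\bt)$, with $\bt$ in a neighbourhood of $0$ that does not depend on $\varepsilon$.

\smallskip
\emph{Part 2: proof of (a) and (b).}
For (a), take $P_0^\varepsilon=P_0+\varepsilon$. Its roots at the origin are simple for small $\varepsilon\neq0$.

For (b), write $P_0=\prod_\alpha(\lambda-\mu_\alpha)^{m_\alpha}$ and take
\[
P_0^\varepsilon=\prod_\alpha\prod_{j=1}^{m_\alpha}(\lambda-\mu_\alpha-j\varepsilon).
\]
This polynomial is real if $P_0$ and $\varepsilon$ are. For small $\bt$ and $\varepsilon$, the implicit function theorem gives a solution near $\mu_\alpha(0)$ of each equation
\[
\lambda-\mu_\alpha\bigl(X(\lambda),Y(\lambda)\bigr)=j\varepsilon .
\]
For $\varepsilon\neq0$ these $n$ solutions are distinct. By \eqref{spec} they are the eigenvalues of $A^\varepsilon(\bt)$.

\smallskip
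\emph{Part 3: proof of (c).}
We use Nuij's deformation \cite{Nu},
\[
P_0^\varepsilon=(1+\varepsilon\p_\lambda)^{n-1}P_0 .
\]
If $q=\prod_{\alpha=1}^r(\lambda-\mu_\alpha)^{m_\alpha}$ has real roots and $\varepsilon\neq0$ is real, then
\[
(q+\varepsilon q_\lambda)/q=1+\varepsilon\sum_\alpha m_\alpha/(\lambda-\mu_\alpha)
\]
has $r$ simple real zeros. So each factor $1+\varepsilon\p_\lambda$ keeps the roots real, lowers every multiplicity by one, and creates only simple new roots. Hence, for $\varepsilon\neq0$, the polynomial $P_0^\varepsilon$ has real roots $\nu_1(x,y)<\dots<\nu_n(x,y)$ on a fixed neighbourhood of the origin. They are continuous, and they lie in an interval $(-\Lambda,\Lambda)$ that does not depend on small $\varepsilon$.

Take $\bt$ so small that $(X(\lambda),Y(\lambda))$ stays in this neighbourhood and \eqref{spec} holds for $|\lambda|\leq\Lambda$. By the intermediate value theorem, for each $j$ there is $\lambda_j\in(-\Lambda,\Lambda)$ with
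\[
\lambda_j=\nu_j\bigl(X(\lambda_j),Y(\lambda_j)\bigr).
\]
By \eqref{spec}, $\lambda_j$ is an eigenvalue of $A^\varepsilon(\bt)$. If $\lambda_i=\lambda_j$, then $\nu_i$ and $\nu_j$ agree at a point, so $i=j$. Thus $A^\varepsilon(\bt)$ has $n$ distinct real eigenvalues.

\smallskip
\emph{Part 4: the converse.}
By \eqref{Haan}, the condition $H_{f'}=0$ passes to $C^2$ limits. Apply Corollary \ref{cor:class}(i).
\end{proof}

By Proposition \ref{prop:cons}, the theorem applies to every analytic integrable cyclic system \eqref{sys}, and in particular to the analytic integrable cyclic F-systems of \cite{AL1}.

\section{Smooth strictly hyperbolic systems}\label{sec:smooth}

We use the standard local theory of symmetrisable hyperbolic quasilinear systems with $C^\infty$ coefficients. A $C^\infty$ germ of Cauchy data determines a unique $C^\infty$ germ of a solution. This follows from \cite[Chapter 2]{Ma} by cutting off the data and using finite speed of propagation. Parameters are treated as additional space variables.

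\begin{theorem}\label{thm:smooth}
Let $f$ be a real $C^\infty$ flux, and let $\Sigma$ be a non-characteristic $C^\infty$ surface along which $f'$ has $n$ distinct real eigenvalues. There is a unique germ along $\Sigma$ of a $C^\infty$ semi-Hamiltonian flux $\tf$ satisfying \eqref{contact}.
\end{theorem}

\begin{proof}
\emph{Part 1: existence.}
Form the triple $(A,u,g)$ as in the proof of Theorem \ref{thm:main}. The matrix $A$ has simple real spectrum. Let $r_i$ and $l^i$ be right and left eigenvectors, chosen to depend smoothly on $A$. In the $m$-th equation of \eqref{hier}, and also in \eqref{Eeq}, the coefficients of the $y$- and $x$-derivatives are the operators
\[
M\longmapsto S_m(M),\qquad M\longmapsto-A\,S_{m-1}(M)\,A .
\]
Both are real and diagonal in the basis $r_i\otimes l^j$. So these systems are symmetrisable hyperbolic, as are the equations $\D_m\chi=0$. The hyperbolic theory can therefore replace CK in Theorem \ref{thm:hier} and Proposition \ref{prop:triple}. We obtain a smooth flux $\tf$ of a smooth complete algebra, satisfying \eqref{contact}. The computation in Lemma \ref{lem:H} gives $H_{\tf'}=0$. So $\tf$ is semi-Hamiltonian by \cite{Ha,Se}.

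\smallskip
\emph{Part 2: uniqueness.}
Let $\tf$ be any smooth semi-Hamiltonian flux satisfying \eqref{contact}, with Riemann invariants $R^1,\dots,R^n$. By \cite{Ts}, it has $n$ pointwise independent diagonal commuting flows, and they share its conserved densities. Thus there are maps $\psi_1,\dots,\psi_n$ whose Jacobians span $\mathbb R[\tf']$.

Restrict $R^i$ to $\Sigma$ and view it as a function of $(x,y)$. Since $u_x$ is cyclic, $R^i_x\neq0$. Extend it to a function of $\bt$ by solving
\[
\p_kR^i=(R^i_y)^k/(R^i_x)^{k-1},\qquad k=2,\dots,n-1 .
\]
The right-hand sides depend only on the gradient. So these Hamilton--Jacobi equations are in involution, and the method of characteristics gives a common local solution.

Let $u(\bt)$ be the point with Riemann invariants $R^i(\bt)$. Let $A(\bt)$ be the matrix with the eigenvectors of $\tf'(u(\bt))$ and the eigenvalues $R^i_y/R^i_x$. These extend the given $u$ and $A$. The operators \eqref{Dk} annihilate $u$, $\tf(u)$ and all the $\psi_j(u)$. They therefore commute, as in Lemma \ref{lem:dict}(i), and so $A$ solves \eqref{hier}. By hyperbolic uniqueness, $A$, $u$ and $\tf(u)$ are determined by their values on the initial plane. Hence $\tf$ is the flux of Part 1. The local germs glue as before.
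\end{proof}

\section{Beyond the cyclic case}

The fibres of a complete algebra need not be generated by one matrix. Examples are the algebras of multiplication operators of arbitrary Frobenius manifolds, written in flat coordinates. In general the surface must be replaced by a submanifold with one more dimension than the number of generators.

\begin{theorem}\label{thm:noncyc}
Let $u(t_0,\dots,t_d)$ be a germ of an immersion into $\K^n$, with image $\Sigma$. Let $A_1,\dots,A_d$ be commuting matrix functions with $\p_au=A_a\p_0u$. Suppose that $\p_0u$ is cyclic for the algebra $\cR_\Sigma$ generated by $I$ and the $A_a$. Then $\cR_\Sigma$ is the restriction to $\Sigma$ of a germ of a complete algebra if and only if
\begin{equation}\label{compat}
\p_aA_b-\p_bA_a=A_a\p_0A_b-A_b\p_0A_a,\qquad1\leq a<b\leq d .
\end{equation}
This complete algebra is unique. Every germ of a complete algebra arises in this way, with $d$ the minimal number of generators of its fibre at the base point.
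\end{theorem}

\begin{proof}
Necessity is Lemma \ref{lem:dict}(i). For the last assertion, take a cyclic vector $v$, a minimal set of generators $C_1,\dots,C_d$ of the fibre, and any immersion with $\p_0u=v$ and $\p_au=C_av$ at the origin.

\smallskip
\emph{Part 1: existence.}
Choose ordered monomials $P_{d+1},\dots,P_{n-1}$ in $d$ letters whose values on $A_1,\dots,A_d$ complete $I,A_1,\dots,A_d$ to a basis of $\cR_\Sigma$ at the origin. Suppose that commuting operators $\D_a=\p_a-A_a\p_0$, $a\leq m$, have been constructed in the variables $t_0,\dots,t_m$. For $m=d$ this is the hypothesis. Write $*$ for the index $m+1$, and put $A_*=P_*(A_1,\dots,A_d)$. By CK, extend $A_1,\dots,A_m$ in the variable $t_*$ by solving
\begin{equation}\label{step}
\p_*A_a=\p_aA_*-A_a\p_0A_*+A_*\p_0A_a,\qquad a=1,\dots,m .
\end{equation}
Put $C_{ab}=[A_a,A_b]$. By \eqref{DD}, equation \eqref{step} says that $[\D_*,\D_a]=C_{*a}\p_0^2$. By the Leibniz rule, $C_{*a}$ is a sum of matrices $C_{ba}$, $b\leq d$, multiplied on both sides by monomials. For $a,b\leq m$ the Jacobi identity reads
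\[
[\D_*,\,C_{ab}\p_0^2+F_{ab}\p_0]=[C_{*a}\p_0^2,\,\D_b]+[\D_a,\,C_{*b}\p_0^2].
\]
The coefficients of $\p_0^2$ and $\p_0$ express $\p_*C_{ab}$ and $\p_*F_{ab}$ linearly and homogeneously through the matrices $C,F$ with indices at most $m$ and their first derivatives in $t_0,\dots,t_m$. These matrices vanish at $t_*=0$, so they vanish identically by CK. Thus $\D_1,\dots,\D_{m+1}$ commute.

When $m=n-1$, extend $u$ by Lemma \ref{lem:lin}. Lemma \ref{lem:dict}(ii) gives a complete algebra that extends $\cR_\Sigma$.

\smallskip
\emph{Part 2: uniqueness.}
Let $\cR$ be any complete algebra extending $\cR_\Sigma$. We show by induction on $m$ that the objects of Part 1 satisfy $A_a\in\cR(u)$ for $a\leq m$, in the variables $t_0,\dots,t_m$. This holds for $m=d$. Assuming it for $m$, solve by CK
\[
\p_*\widehat u=P_*(\widehat A_1,\dots,\widehat A_d)\,\p_0\widehat u,\qquad\widehat u|_{t_*=0}=u,
\]
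where $\widehat A_a$ is the element of $\cR(\widehat u)$ that maps $\p_0\widehat u$ to $\p_a\widehat u$. By Lemma \ref{lem:dict}(i), the $\widehat A_a$ solve \eqref{step}, and they agree with the $A_a$ at $t_*=0$. Hence $\widehat A_a=A_a$. Then $\widehat u=u$, since both solve the same linear Cauchy problem. This completes the induction. For $m=n-1$ we get $\cR(u)=\operatorname{span}\{A_a\}$.
\end{proof}

By Proposition \ref{prop:cons}, this theorem covers every analytic integrable hierarchy. It also explains why the data are free in the cyclic case: for $d=1$ there are no equations \eqref{compat}.

\section{Conclusions}
The integrability conditions for cyclic systems of hydrodynamic type have a general solution that does not distinguish between Jordan types. The $1$-jet of the flux along a surface is arbitrary, and the hierarchy \eqref{hier} reconstructs the rest. For all cyclic systems, this hierarchy plays the role that the Darboux system plays for diagonal ones and the modified KP hierarchy plays for a generic single block.

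There are two general consequences. First, the integrable cyclic systems form the closure of Tsarev's class among cyclic systems. A differential identity that is continuous on cyclic fluxes and holds for semi-Hamiltonian ones therefore holds for all integrable ones. Second, the local linearisation along a non-degenerate solution can never detect non-integrability, although it determines the system among the integrable ones.

The results are local, and in the presence of Jordan blocks they are proved only in the analytic category. In the non-cyclic case, Theorem \ref{thm:noncyc} reduces the classification of hierarchies to equations \eqref{compat} without solving them. It does not provide the integrability test for a single non-cyclic system asked for in \cite[Problem 61]{BKM3}.

\begin{thebibliography}{99}

\bibitem{AL1} A. Arsie and P. Lorenzoni, \emph{Cyclic F-manifolds, distinguished connections and integrability}, arXiv:2605.25277.

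\bibitem{AL2} A. Arsie and P. Lorenzoni, \emph{Haantjes torsion and integrability: a proof of Bolsinov--Konyaev--Matveev's conjecture}, arXiv:2607.29373.

\bibitem{BKM1} A.V. Bolsinov, A.Yu. Konyaev and V.S. Matveev, \emph{Existence of Riemannian invariants for integrable systems of hydrodynamic type}, arXiv:2602.18687.

\bibitem{BKM2} A.V. Bolsinov, A.Yu. Konyaev and V.S. Matveev, \emph{Local description of gl-regular Haantjes operators}, arXiv:2606.04985.

\bibitem{BKM3} A.V. Bolsinov, A.Yu. Konyaev and V.S. Matveev, \emph{Research problems on relations of integrable systems, Liouville foliations, and Nijenhuis geometry}, arXiv:2611.39065.

\bibitem{Da} G. Darboux, \emph{Le\c{c}ons sur les syst\`emes orthogonaux et les coordonn\'ees curvilignes}, 2nd ed., Gauthier-Villars, Paris, 1910.

\bibitem{DN} B.A. Dubrovin and S.P. Novikov, \emph{Hydrodynamics of weakly deformed soliton lattices. Differential geometry and Hamiltonian theory}, Russian Math. Surveys 44 (1989), no. 6, 35--124.

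\bibitem{FP} E.V. Ferapontov and M.V. Pavlov, \emph{Kinetic equation for soliton gas: integrable reductions}, J. Nonlinear Sci. 32 (2022), 26.

\bibitem{Ha} J. Haantjes, \emph{On $X_m$-forming sets of eigenvectors}, Indag. Math. 17 (1955), 158--162.

\bibitem{HM} C. Hertling and Yu. Manin, \emph{Unfoldings of meromorphic connections and a construction of Frobenius manifolds}, arXiv:math/0207089.

\bibitem{KK} Y. Kodama and B.G. Konopelchenko, \emph{Confluence of hypergeometric functions and integrable hydrodynamic type systems}, Theoret. Math. Phys. 188 (2016); arXiv:1510.01540.

\bibitem{LPVG1} P. Lorenzoni, S. Perletti and K. van Gemst, \emph{Integrable hierarchies and F-manifolds with compatible connection}, Commun. Math. Phys. (2025).

\bibitem{LPVG2} P. Lorenzoni, S. Perletti and K. van Gemst, \emph{The generalised hodograph method for non-diagonalisable integrable systems of hydrodynamic type}, Nonlinearity 39 (2026); arXiv:2410.20925.

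\bibitem{Ma} A. Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Springer, New York, 1984.

\bibitem{Nu} W. Nuij, \emph{A note on hyperbolic polynomials}, Math. Scand. 23 (1968), 69--72.

\bibitem{SZ} P.M. Santini and A.I. Zenchuk, \emph{The general solution of the matrix equation $w_t+\sum_{k=1}^nw_{x_k}\rho^{(k)}(w)=\rho(w)+[w,T\tilde\rho(w)]$}, arXiv:nlin/0612036.

\bibitem{Se} B. S\'evennec, \emph{G\'eom\'etrie des syst\`emes hyperboliques de lois de conservation}, M\'em. Soc. Math. France (N.S.) 56 (1994).

\bibitem{Ts} S.P. Tsarev, \emph{The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method}, Math. USSR Izv. 37 (1991), 397--419.

\bibitem{XF} L. Xue and E.V. Ferapontov, \emph{Quasilinear systems of Jordan block type and the mKP hierarchy}, J. Phys. A 53 (2020), no. 20; arXiv:2001.03601.

\end{thebibliography}

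\end{document}
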